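\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathcal L}}
\def\UU{\overline{\mathcal A}}
\def\fy{\varphi}
\def\rr{{\mathsf r}}
\def\bb{{\mathsf b}}
\def\one{{\mathbf 1}}
\def\sgn{\operatorname{sgn}}
\def\Mat{\operatorname{Mat}}

\begin{document}

\title[Staircase matrices of arbitrary shape]
{Staircase Matrices of Arbitrary Shape and Complete Generalized Cluster Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein found an identity for minors of a periodic block
bidiagonal matrix that serves as a generalized exchange relation. We extend it to periodic
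staircase matrices of arbitrary shape and prove that it always belongs to a regular complete
generalized cluster structure with a compatible Poisson bracket. This remains true when
staircases are glued and share their entries. As applications, we obtain such structures on
periodic band matrices of any width, on matrix polynomials of any degree, and on $GL_m$ for
every pair of oriented Belavin--Drinfeld triples, with no aperiodicity assumption.
\end{abstract}

\maketitle

\section{Introduction}

In many coordinate rings, exchange relations come from three-term determinantal identities.
In others binomial relations are not enough, and one needs the generalized cluster
transformations of Chekhov and Shapiro \cite{CS}. Gekhtman, Shapiro and Vainshtein
\cite[Theorem 3.2]{GSVst} found a source of such transformations: an identity with
$k+1\le n+1$ terms for the core determinant of an $n$-periodic block bidiagonal matrix whose
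two blocks have a prescribed pattern of zeros. The identity supplies one exchange relation.
The rest of the seed was built case by case, for the Drinfeld double of $GL_n$, for periodic
band matrices, and for one Poisson--Lie bracket on $GL_6$. Completeness and Poisson
compatibility in the first two cases were proved later in \cite{GSVnew}. Fraser \cite{Fr}
related the band case to cyclic symmetry loci in Grassmannians and suggested that the
restriction on the width of the band might be lifted.

The third case belongs to a larger program. According to a conjecture of \cite{GSVconj}, in
the extended form stated in \cite{GSVcg}, every Poisson bracket on a simple group defined by
a pair of Belavin--Drinfeld triples is compatible with a regular complete, possibly
generalized, cluster structure. In type $A$ this is known for aperiodic pairs
\cite{GSVple,GSVuni}. To our knowledge, the only other pairs treated so far are the $GL_6$
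example, which was checked with computer assistance, and the pair of opposite
Cremmer--Gervais triples \cite{GSVcg,GSVpull}. The general periodic case is still stated as
an expectation in \cite{LV}.

In this paper we extend the identity to every periodic staircase shape, with any number of
block diagonals and no bound on $k$ (Theorem~\ref{identity}). We then build the whole cluster
structure around it. We do this for a class of combinatorial surfaces that we call grids; a
grid may contain several staircases, and their entries may repeat. Our main result,
Theorem~\ref{main}, says that the polynomial ring of any grid is a generalized upper cluster
algebra, with no frozen variable inverted, and gives explicit compatible Poisson brackets.
It applies to all spaces of periodic staircase matrices (Theorem~\ref{stair}), and it yields
a compatible regular complete structure on $GL_m$ for every pair of oriented triples
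(Theorem~\ref{BD}). Periodic pairs that are not oriented remain open. We normalize exchange
polynomials slightly more generally than \cite{GSVst}; see Remark~\ref{normal}.

Several ingredients come from earlier work. The core and the form of the identity are those
of \cite{GSVst}. Trailing minors of glued matrices were introduced in \cite{GSVple}, and the
idea that classes of periodic orbits give staircases, and hence generalized relations, is in
\cite{GSVst,GSVcg}. Our parametrization by paths adapts constructions of Cauchon \cite{Ca}
and Postnikov \cite{Po}. It is close to the Poisson maps of \cite{GSVuni,LV}, and on a band it
reduces to a product of bidiagonal matrices as in \cite{LP}. Brackets of path sums are
computed in the spirit of \cite{GSVnet}. Completeness is deduced from a variant of the
starfish lemma \cite{BFZ,FP} in which a count of degrees in a Jacobian replaces the usual
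sequences of mutations.

Section~\ref{gcs} contains definitions and the completeness criterion. The identity is proved
in Section~\ref{ident} and the main theorem in Section~\ref{grids}. Sections~\ref{ex1}
and~\ref{ex2} treat the two applications. The proofs of four lemmas on the initial cluster
are collected in Section~\ref{props}.

\section{Generalized cluster structures and a completeness criterion}\label{gcs}

A \emph{seed} $\Sigma$ consists of the following data:
an \emph{extended cluster} $(f_1,\dots,f_K)$ of free generators of a field over $\C$, divided
into mutable and frozen variables; a skew-symmetric integer matrix $(b_{ij})$ indexed by the
mutable variables; and, for each mutable $i$, a multiplicity $d_i\ge1$ and a \emph{string}
$(a_{i0},\dots,a_{id_i})$ of monomials in the frozen variables with no common factor.
Write $b_+=\max(b,0)$. The mutation in direction $l$ replaces $f_l$ by $f_l'$, where
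\begin{equation}\label{exchange}
f_lf_l'=E_l=\sum_{r=0}^{d_l}a_{lr}u_l^rv_l^{d_l-r},\qquad
u_l=\prod_jf_j^{(b_{lj})_+},\quad v_l=\prod_jf_j^{(-b_{lj})_+}.
\end{equation}
It changes the sign of $b_{ij}$ if $l\in\{i,j\}$, and otherwise adds to it
$d_l\bigl((b_{il})_+(b_{lj})_+-(-b_{il})_+(-b_{lj})_+\bigr)$. It reverses the $l$th string.
For $i\ne l$ it multiplies $a_{ir}$ by
$\bigl(a_{ld_l}^{(b_{il})_+}a_{l0}^{-(-b_{il})_+}\bigr)^r$ and rescales the string so that it
again consists of monomials with no common factor. This is the rule of \cite{CS}, with a
particular choice of the scaling.

The \emph{Laurent ring} of a seed is generated by its extended cluster and the inverses of
its mutable variables. The \emph{generalized upper cluster algebra} $\UU(\Sigma)$ is the
intersection of the Laurent rings of all seeds obtained from $\Sigma$ by mutations. These
seeds form a \emph{generalized cluster structure}. It is \emph{regular} on a variety $V$ if
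all cluster variables lie in $\mathcal O(V)$, and \emph{complete} if
$\UU(\Sigma)=\mathcal O(V)$; here frozen variables that vanish nowhere on $V$ are inverted.
It is \emph{compatible} with a Poisson bracket if every extended cluster is log-canonical,
that is, $\{f_i,f_j\}\in\C f_if_j$.

Call a seed \emph{nondegenerate} if the ratios $\hat y_i$ of the last and the first terms of
the $E_i$ are multiplicatively independent, and each $a_{ir}$ with $0<r<d_i$ contains, to the
first power, a frozen variable that occurs in no other coefficient. An $E_i$ with $d_i>1$ is
then irreducible: it has no monomial factor, and it is linear in such a variable with a
monomial coefficient.

\begin{proposition}\label{bound}
If $\Sigma$ is nondegenerate, then $\UU(\Sigma)$ contains all cluster variables and equals the
intersection of the Laurent rings of $\Sigma$ and of the adjacent seeds.
\end{proposition}

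\begin{proof}
No exchange polynomial is divisible by a frozen variable $g$. Hence the order of vanishing of
a rational function along $g=0$ is the same in all extended clusters, and it suffices to
prove the claim with all frozen variables inverted.

The first statement is then the Laurent phenomenon of \cite{CS}. For the second, divide each
string by $\gcd(a_{i0},a_{id_i})$, and rescale the distinguished variable of each middle
coefficient by a suitable Laurent monomial in the frozen variables of the extreme and middle
coefficients other than the distinguished ones. We get a seed in the sense of
\cite{GSVdouble}. Its mutations follow the rule of \cite{CS} with another scaling
\cite[Section 2.1]{GSVdouble}, so its cluster variables differ from ours by Laurent monomials
in frozen variables (see \cite[Section 2.4]{Fr}). By \cite[Theorem 4.1]{GSVdouble}, the
required equality holds provided that the exchange polynomials of every seed are pairwise
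coprime. Those with $d_i>1$ are irreducible and involve variables of their own. Two binomials
with a common factor have proportional exponent vectors, which is impossible because
mutations preserve the rank of the extended exchange matrix \cite{BFZ}.
\end{proof}

\begin{proposition}\label{criterion}
Let $R$ be a polynomial ring in $K$ variables and $\Sigma$ a nondegenerate seed whose extended
cluster $(f_1,\dots,f_K)$ consists of homogeneous elements of $R$. Let $F\subseteq[1,K]$
be a nonempty set containing all mutable indices. Assume that

{\rm(i)} $R\subseteq\C[f_1,\dots,f_K][f_i^{-1}:i\in F]$;

{\rm(ii)} $f_i$ is irreducible in $R$ for $i\in F$;

{\rm(iii)} each $E_i$ is irreducible as a polynomial in $f_1,\dots,f_K$, and is divisible by
$f_i$ in $R$;

{\rm(iv)} the degrees of the frozen variables add up to $K$.

\noindent Then $\UU(\Sigma)=R$. If $(f_1,\dots,f_K)$ is log-canonical for a Poisson bracket
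on $R$, then so is every extended cluster.
\end{proposition}

\begin{proof}
For $i\in F$ put
\[
R_i=R[f_j^{-1}:j\in F\setminus i],\qquad A_i=\C[f_j:j\ne i][f_j^{-1}:j\in F\setminus i],
\]
and let $h_i$ be the height of the prime ideal $\mathfrak p_i=A_i\cap f_iR_i$. The image of
the hypersurface $f_i=0$ under $(f_1,\dots,f_K)$ has dimension $K-1-h_i$. So the Jacobi matrix
has corank at least $h_i$ along this hypersurface, and $f_i^{h_i}$ divides the Jacobian
$J\ne0$. By (iii), $h_i\ge1$ for mutable $i$. By (iv), $\deg J$ is the sum of the degrees of
the mutable variables. Therefore $J$ is a constant multiple of their product,
$\mathfrak p_i=(E_i)$ for mutable $i$, and $\mathfrak p_i=0$ for frozen $i\in F$. In the frozen
case, (i) now gives $R_i=A_i[f_i]$.

Let $i$ be mutable and $A'=A_i[f_i,f_i']\subseteq R_i$. Choose a variable $f_j$ occurring in
$E_i$. Replacing $f_j$ by $f_i'$ turns the Jacobian into
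$f_i^{-1}J\,\partial E_i/\partial f_j$, which is not divisible by $f_i$, since
$\partial E_i/\partial f_j\notin\mathfrak p_i$. Hence the image of $A'$ in $R_i/f_iR_i$ has
dimension $K-1$. The domain $A'/f_iA'=(A_i/E_i)[f_i']$ has the same dimension, so
$A'\cap f_iR_i=f_iA'$. Since $R_i\subseteq A'[f_i^{-1}]$, we get
\[
R_i=A'=A_i[f_i^{\pm1}]\cap A_i[f_i'^{\pm1}].
\]
Finally, $R=\bigcap_{i\in F}R_i$ by (ii), and Proposition~\ref{bound} gives $R=\UU(\Sigma)$.

Now take any log-canonical extended cluster, a mutable $i$, and $j\ne i$. The derivation
$D=f_j^{-1}\{f_j,\cdot\}$ multiplies each monomial by a constant. The element
\[
\{f_j,f_i'\}=f_jf_i'\left(DE_i/E_i-Df_i/f_i\right)
\]
lies in $R$, and hence in the Laurent ring of the adjacent seed. So $E_i$ divides $DE_i$, the
quotient is a constant, and the adjacent extended cluster is log-canonical.
\end{proof}

\section{The identity for a staircase of arbitrary shape}\label{ident}

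Fix $n\ge2$. A \emph{periodic staircase} is a set
$S=\{(i,j)\in\Z^2:\alpha_i\le j\le\beta_i\}$, where $\alpha$ and $\beta$ are nondecreasing
integer sequences with $\alpha_{i+n}=\alpha_i+n$ and $\beta_{i+n}=\beta_i+n$. The $d$th
diagonal is the line $j-i=d$. We assume that $S$ contains at least three entire diagonals, and
number the columns so that the entire diagonals are $0,\dots,k$. Diagonals $1,\dots,k-1$ are
called \emph{inner}. A \emph{matrix of shape $S$} is a matrix $L=(\ell_{ij})$ supported on $S$
with $\ell_{i+n,j+n}=\ell_{ij}$. Its submatrix with rows $I$ and columns $J$ is written
$L_I^J$.

Call $s$ a \emph{lower break} if $(s+1,s)\notin S$; then $\ell_{ij}=0$ for $i>s\ge j$. Call $s$
an \emph{upper break} if $(s,s+k+1)\notin S$; then $\ell_{ij}=0$ for $i\le s$, $j>s+k$. Breaks
of both kinds exist. Shift both indices so that $-1$ is an upper break, and let
$e\in[0,n-1]$ be the least nonnegative lower break.

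Let $L(z)$ be the $n\times n$ matrix with entries $\sum_s\ell_{i,j+sn}z^s$, $1\le i,j\le n$.
Advancing the range of $i$ by one multiplies its determinant by $(-1)^{n-1}z$, and advancing
the range of $j$ divides it by the same factor. For $i,j\in[e+1,e+n]$ the entries are
polynomials in $z$, and for $i\in[0,n-1]$, $j\in[k,k+n-1]$ they are polynomials in $z^{-1}$.
Hence
\begin{gather*}
\det L(z)=\sum_{d=0}^kc_d\bigl((-1)^{n-1}z\bigr)^d,\\
c_0=\det L_{[e+1,e+n]}^{[e+1,e+n]},\qquad c_k=\det L_{[0,n-1]}^{[k,k+n-1]}.
\end{gather*}
Put $h=\det L_{[1,n-1]}^{[k+1,k+n-1]}$. For $0<i<n$ and $0<d<k$ define the square matrix
\begin{equation}\label{Phi}
\Phi_{i,i+d}=L_{[i,dn+e]\setminus n\Z}^{[i+d,dn+e]}.
\end{equation}
The \emph{core} is $\Phi=\Phi_{1k}$. It has size $N=(k-1)(n-1)+e$, and by periodicity the
matrices \eqref{Phi} are its $(k-1)(n-1)$ largest trailing submatrices. Let
$\fy_1=\det\Phi,\fy_2,\dots,\fy_N$ be its trailing minors, and $\fy_{N+1}=1$. This defines
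$\fy_{n+1}$ unless $k=2$ and $e=0$. In that case, which we call \emph{short}, put
$\fy_{n+1}=c_0^{-1}\det L_{[2,n]}^{[2,n]}$.

\begin{theorem}\label{identity}
For every periodic staircase $S$, the core determinant $\fy_1$ is an irreducible polynomial in
the entries of $L$, and
\begin{equation}\label{long}
\fy_1\fy_1^*=\sum_{d=0}^kc_d\,\fy_2^{\,d}\,(h\fy_{n+1})^{k-d},
\end{equation}
where $\fy_1^*$ (in the short case, $c_0\fy_1^*$) is a polynomial.
\end{theorem}

\begin{proof}
By Lemma~\ref{irred}, applied to the grid of Section~\ref{ex1}, $\fy_1$ is irreducible, and
$c_0$, $h$, $\fy_2$, $\fy_{n+1}$ are Laurent monomials in irreducible polynomials coprime to
it. The proof of that lemma does not use the present theorem. So it suffices to establish the
following statement.

\begin{lemma}\label{vanish}
If $L$ is a complex matrix of shape $S$ with $\fy_1=0$, and $c_0$, $h$, $\fy_2$, $\fy_{n+1}$
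are nonzero, then the right hand side of \eqref{long} vanishes.
\end{lemma}

Put $\nu=(k-1)n+e$ and $\zeta=(-1)^{n-1}h\fy_{n+1}/\fy_2$. We have to show that
$\det L(\zeta^{-1})=0$. Let $u$ be the first row of the adjugate of $\Phi$, indexed by the rows
of $L$ and extended by zeros. Then $u_1=\fy_2$ and $(uL)_j=0$ for $k\le j\le\nu$. Let $\hat u$
agree with $u$ on $[1,n]$ and satisfy $\hat u_{i+n}=\zeta\hat u_i$ for all $i$. It is enough to
check that $\hat uL$ vanishes in $n$ consecutive columns.

Suppose that $N\ge n$. Since $n-1$ is an upper break, the cofactor $u_{n+1}$ factors as
$(-1)^{n-1}h\fy_{n+1}=\zeta u_1$. The matrix $L_{[1,\nu-n]\setminus n\Z}^{[k,\nu-n]}$ has one
more row than columns, and $\fy_{n+1}$ is one of its maximal minors, so its left kernel is a
line. This line contains $(u_i)$, because $\nu-n$ is a lower break, and $(u_{i+n})$, because
$n-1$ is an upper break. Thus $\hat u=u$ on $[1,\nu]$. Rows $i<0$ and $i>\nu$ vanish in the
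columns $[k,\nu]$, and $\hat u_0=0$. So $\hat uL$ vanishes in these $N$ columns.

In the short case $\nu=n$, and $\hat uL$ vanishes in the columns $[2,n]$ for the same reason.
Further, $(uL)_{n+1}=(-1)^nh$, and Cramer's rule for $L_{[1,n]}^{[1,n]}$ gives
$(uL)_1=\fy_2/\fy_{n+1}$. Hence $(\hat uL)_{n+1}=(uL)_{n+1}+\zeta(uL)_1=0$.
\end{proof}

\begin{remark}
Theorem 3.2 of \cite{GSVst} is the case of the block bidiagonal shape with parameters $a$, $b$
considered there. For it $k=a-b\le n$, $e=a-1$ and $h=\det\bar Y$.
\end{remark}

\section{The generalized cluster structure of a grid}\label{grids}

\subsection{Grids and their staircases}
A \emph{grid} consists of a finite nonempty set $P$ of \emph{nodes}, two injective partial maps
$\rr$ (right) and $\bb$ (below) from $P$ to itself, and a subset $C\subseteq P$, subject to two
conditions. First, for $c\in C$ the nodes $\rr\bb c$ and $\bb\rr c$ are defined and equal, and
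the four corners of the \emph{cell}
$\left[\begin{smallmatrix}c&\rr c\\ \bb c&\rr\bb c\end{smallmatrix}\right]$ are distinct.
Second, the \emph{cell vectors}
\[
\delta_c=[c]+[\rr\bb c]-[\rr c]-[\bb c]\in\Z^P,\qquad c\in C,
\]
are linearly independent; here $[p]$ is the basis vector of $p$. We say that the cell
\emph{ends} at $\rr\bb c$. The cell vectors of a closed horizontal or vertical strip of cells
would add up to zero, so all such strips are finite. Put $R=\C[x_p:p\in P]$.

A \emph{chart} is a map $\pi$ from a subset of $\Z^2$ to $P$ such that
$\pi(i,j+1)=\rr\pi(i,j)$ and $\pi(i+1,j)=\bb\pi(i,j)$ within the domain, and every unit square
of the domain is mapped to a cell. On a connected domain a chart is determined by one value.

The injective map $c\mapsto\rr\bb c$, defined on $C$, splits $P$ into paths and cycles. We call
them \emph{open} and \emph{closed diagonals}, and call their nodes open and closed. List the
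nodes $p_i$ of a diagonal, periodically if it is closed, and start from the set $S=\{(i,i)\}$
with $\pi(i,i)=p_i$. Repeat the following step:
\begin{equation}\label{grow}
\parbox{0.82\textwidth}{if $(i,j),(i+1,j+1)\in S$ and $\pi(i,j)\in C$, add the other two
vertices of this square to $S$ and map them to the other two corners of the cell.}
\end{equation}
The result is a chart on a staircase $S$ of finite width. The \emph{matrix of the diagonal} has
entries $x_{\pi(i,j)}$ on $S$ and zeros elsewhere.

For a closed diagonal of length $n$ this is an $n$-periodic staircase matrix $L$, to which we
apply the numbering and notation of Section~\ref{ident}. This involves a choice of an upper
break, which we fix. By \eqref{grow}, the inner diagonals of $S$ are mapped onto closed
diagonals of length $n$ that all have the same matrix. They are distinct, since their
positions in $S$ differ. We call this family of $k-1$ closed diagonals a \emph{cylinder}.
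Again by \eqref{grow}, $s$ is a lower break exactly when $\pi(s,s)\notin C$, and an upper break
exactly when $\pi(s,s+k)\notin C$. So the breaks divide diagonals $0$ and $k$ into entire open
diagonals, whose matrices are the corresponding blocks of $L$. The nodes $\pi(0,d)$, $0<d<k$,
are called \emph{cut}, and the node $\pi(1,k)$ is called \emph{special}.

\subsection{The seed}
We attach a polynomial $f_p\in R$ to every node. For a cut node $p=\pi(0,d)$ put $f_p=c_d$.
For an uncut node put $f_p=\det A_p$. Here $A_p=\Phi_{ij}$ if $p=\pi(i,j)$ is closed, $0<i<n$;
if $p$ is open, $A_p$ is the trailing submatrix that starts at $p$ in the matrix of its
diagonal. Let $p^+$ be the second node on the main diagonal of $A_p$, so that $f_{p^+}$ is the
next trailing minor; if $A_p$ has size one, put $f_{p^+}=1$. Write $\tau_p=f_p/f_{p^+}$.

The cut nodes and the first nodes of open diagonals are \emph{frozen}. Nodes that are neither
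frozen nor special are \emph{ordinary}. The \emph{block}
$\left[\begin{smallmatrix}p^-&p^\uparrow\\ p^\leftarrow&p\end{smallmatrix}\right]$ of an
ordinary node $p$ is the cell that ends at $p$, with one exception. If the upper right corner
of this cell is cut, then $p=\pi(1,j)$ with $0<j<k$, and we take $p^-=\pi(-1,j-1)$ and
$p^\uparrow=\pi(-1,j)$. The block is then made of the two cells that end at $\pi(0,j)$ and
$\pi(1,j)$. In both cases $p^-$, $p^\uparrow$, $p^\leftarrow$ are uncut and differ from $p$,
and $(p^-)^+=p$. Put
\[
y_p=\frac{\tau_{p^-}\tau_p}{\tau_{p^\uparrow}\tau_{p^\leftarrow}},\quad d_p=1
\quad\text{($p$ ordinary)};\qquad
y_p=\frac{c_{k-1}h\fy_{n+1}}{c_k\fy_2},\quad d_p=k\quad\text{($p$ special)}.
\]
These are Laurent monomials in the $f_q$. Indeed, $c_0$ and $c_k$ are products of frozen
variables, and
\begin{equation}\label{mono}
\frac{c_k}h=\tau_{\pi(0,k)},\qquad
\frac{\fy_2}{\fy_{n+1}}=\tau_{\pi(1,k-1)}\prod_{i=2}^{n-1}\tau_{\pi(i,i+k-1)}.
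\end{equation}
For mutable $p$ and $q$, let $b_{pq}$ be the exponent of $f_q$ in $y_p$. Take $1+y_p$ if $p$ is
ordinary and the right hand side of \eqref{long} if $p$ is special, and multiply it by the
Laurent monomial that makes it a polynomial in the $f_q$ with no monomial factor. The result
$E_p$ has the form \eqref{exchange} and defines the string at $p$. Denote these data by
$\Sigma$.

\subsection{The main theorem}
Define a pairing between the span of the cell vectors and $\C^P$ by
$\langle\delta_c,v\rangle=v(\rr\bb c)-v(c)$. It is skew-symmetric on this span, because
\[
\langle\delta_c,\delta_{c'}\rangle=\theta(c,c')-\theta(c',c),\qquad
\theta(c,c')=\one_{c'=\rr\bb c}-\one_{c'=\rr c}-\one_{c'=\bb c}.
\]
So there exist skew-symmetric forms $\omega$ on $\C^P$ with
$\omega(\delta_c,v)=-2\langle\delta_c,v\rangle$ for all $c$ and $v$. We call them
\emph{admissible}. The model is the following form for the plane $\Z^2$, with all unit squares
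as cells:
\[
\omega_0\bigl((i,j),(i',j')\bigr)=\one_{i=i'}\sgn(j'-j)+\one_{j=j'}\sgn(i'-i).
\]
Let $\Pi_{pq}=\sum x_{\pi(0,b)}x_{\pi(a,0)}$, the sum being taken over all $a,b\ge1$ and all
charts $\pi$ on $[0,a]\times[0,b]$ with $\pi(0,0)=p$ and $\pi(a,b)=q$.

\begin{theorem}\label{main}
For every grid and every choice of upper breaks, $\Sigma$ is a seed and $\UU(\Sigma)=R$. Thus
$\Sigma$ defines a regular complete generalized cluster structure on $\C^P$. For every
admissible $\omega$ the formula
\begin{equation}\label{bracket}
\{x_p,x_q\}=\omega([p],[q])\,x_px_q+2\Pi_{pq}-2\Pi_{qp}
\end{equation}
defines a Poisson bracket compatible with this structure.
\end{theorem}

\begin{proof}
We use four lemmas, all proved in Section~\ref{props}. Let $\LL$ be the ring generated by all
the $f_p$ and the inverses of the $f_p$ with $p$ uncut.

\begin{lemma}\label{laurent}
$R\subseteq\LL$. In particular, the $f_p$ are algebraically independent.
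\end{lemma}

\begin{lemma}\label{irred}
The polynomials $f_p$ with $p$ uncut are irreducible and pairwise coprime.
\end{lemma}

\begin{lemma}\label{ordinary}
If $p$ is ordinary, then $f_p$ divides $E_p$ in $R$.
\end{lemma}

\begin{lemma}\label{poisson}
Formula \eqref{bracket} defines a Poisson bracket, and the $f_p$ are log-canonical for it.
\end{lemma}

Let us check that $\Sigma$ is a nondegenerate seed. Let $\chi_q\in\Z^P$ be the sum of the nodes
on the main diagonal of $A_q$ if $q$ is uncut, and the sum of the nodes of its closed diagonal
if $q$ is cut. Extend $f_q\mapsto\chi_q$ to a homomorphism $\chi$ on Laurent monomials. Then
$\chi(\tau_q)=[q]$. Hence, for ordinary $p$, $\chi(y_p)$ is the sum of the cell vectors of the
block. For special $p$ it is the vector of the cell that ends at $p$, by \eqref{mono}. We claim
that
\begin{equation}\label{dual}
\langle\chi(y_p),\chi_q\rangle=\one_{p=q}\qquad\text{for $p$ mutable and all $q$.}
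\end{equation}
If $q$ is cut, $\langle\cdot,\chi_q\rangle$ vanishes. If $q$ is open, it equals $1$ on the cell
that ends at $q$, if there is one, and $0$ on all others. If $q=\pi(i,i+d)$ is closed and
uncut, it takes in addition the value $-1$ on the cell that ends at $\pi(0,j)$ and the value
$1$ on the cell that ends at $\pi(1,j)$, for $1\le j\le d$. These two cells enter $\chi(y_p)$
together or not at all, and \eqref{dual} follows.

By \eqref{dual}, $b_{pq}=\langle\chi(y_q),\chi(y_p)\rangle$, which is skew-symmetric. For special
$p$,
\[
\hat y_p=y_p^k\prod_{d=1}^{k-1}\bigl(c_{d-1}c_{d+1}/c_d^2\bigr)^d.
\]
Here $\chi(c_d^2/c_{d-1}c_{d+1})$ is the sum of the cell vectors along a closed diagonal, which
pairs to zero with everything. So $\langle\chi(\hat y_p),\chi_q\rangle=d_p\one_{p=q}$ for all
mutable $p$, and the $\hat y_p$ are independent. The middle coefficients contain the cut
variables. Thus $\Sigma$ is a nondegenerate seed.

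Now apply Proposition~\ref{criterion}, with $F$ the set of uncut nodes. Conditions (i) and (ii)
are Lemmas~\ref{laurent} and~\ref{irred}. For ordinary $p$, the coefficient of $[p]$ in
$\chi(y_p)$ is $1$, so $y_p$ is not a proper power and the binomial $E_p$ is irreducible. For
special $p$, irreducibility follows from nondegeneracy. Divisibility of $E_p$ by $f_p$ is
Lemma~\ref{ordinary} in the first case, and follows from Lemmas~\ref{vanish} and~\ref{irred} in
the second. Finally, every diagonal carries exactly one frozen variable, whose degree is the
length of the diagonal. This gives (iv). Compatibility follows from Lemma~\ref{poisson}.
\end{proof}

\begin{remark}\label{normal}
The definition in \cite{GSVst} requires the first and the last terms of an exchange polynomial
to be coprime. It agrees with ours when $c_0$ and $c_k$ are coprime for every cylinder, as they
are in Section~\ref{ex1}. If an open diagonal borders a cylinder on both sides, the two
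normalizations give cluster variables that differ by Laurent monomials in frozen variables.
This already happens for the opposite Cremmer--Gervais pair. Extreme terms with a common
frozen factor also occur in the almost-cluster structures of \cite{GSVcg,GSVpull}.
\end{remark}

\section{Example 1: Spaces of periodic staircase matrices}\label{ex1}

Let $S$ be a periodic staircase. Take $P=S/\Z(n,n)$, with the obvious maps $\rr$, $\bb$ and
with the unit squares of $S$ as cells. The cell vectors are independent. Indeed, in a nontrivial
linear combination choose a cell for which $j-i$ is largest; its upper right corner belongs to
no other cell of the combination. This grid has one cylinder, and its matrix is the generic
matrix $L$ of shape $S$.

\begin{theorem}\label{stair}
For every periodic staircase $S$, the affine space of matrices of shape $S$ carries a regular
complete generalized cluster structure. Its only special exchange relation is \eqref{long} with
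a monomial factor removed. It is compatible with the bracket
\begin{equation}\label{loop}
\{\ell_{ij},\ell_{i'j'}\}=\sum_{s\in n\Z}\bigl(\sgn(i'+s-i)+\sgn(j'+s-j)\bigr)
\ell_{i,j'+s}\,\ell_{i'+s,j}.
\end{equation}
\end{theorem}

\begin{proof}
The form $\sum_{s\in n\Z}\omega_0\bigl((i,j),(i'+s,j'+s)\bigr)$ is admissible, and for it
\eqref{bracket} becomes \eqref{loop}. Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
(i) For $S=\{0\le j-i\le k\}$ we get periodic band matrices with arbitrary $n,k\ge2$. The
results of \cite{GSVst,GSVnew} require $k\le n$.

(ii) If the rows $0,\dots,n-1$ of $S$ all equal $[0,(g+1)n-1]$, $g\ge1$, we get $n\times n$
matrix polynomials of degree at most $g$, with $k=gn$. For $g=1$ the extended cluster is, up to
signs, the one constructed for the Drinfeld double in \cite{GSVst}.
\end{remark}

\section{Example 2: Oriented Belavin--Drinfeld pairs}\label{ex2}

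Let $m\ge2$, let $\epsilon_1,\dots,\epsilon_m$ be the orthonormal basis of weights of
$\mathfrak{gl}_m$, and write $\alpha_i=\epsilon_i-\epsilon_{i+1}$. A \emph{Belavin--Drinfeld
triple} is a bijection $\gamma\colon\Gamma_1\to\Gamma_2$ between subsets of $[1,m-1]$ that has
no cycles and preserves the inner products of the $\alpha_i$. It is \emph{oriented} if
$\gamma(i+1)=\gamma(i)+1$ whenever $i,i+1\in\Gamma_1$. The R-matrices of an oriented triple
\cite{BD} are
\begin{equation}\label{rmat}
r=\frac12\sum_ae_{aa}\otimes e_{aa}+s+\sum_{a<b}e_{ba}\otimes e_{ab}
+\sum\bigl(e_{ba}\otimes e_{a'b'}-e_{a'b'}\otimes e_{ba}\bigr).
\end{equation}
The last sum is over all $a<b$ and $l\ge1$ such that $\gamma^l$ is defined on $[a,b-1]$, and
$[a',b'-1]$ is the image. The term $s$ is a skew-symmetric tensor of diagonal matrices. Viewed
as a form on weights, it satisfies
\begin{equation}\label{cartan}
2s(\alpha_i-\alpha_{\gamma(i)},\cdot)=(\alpha_i+\alpha_{\gamma(i)},\cdot),\qquad i\in\Gamma_1.
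\end{equation}
Two triples $\gamma^{\rm r}$, $\gamma^{\rm c}$ with R-matrices $r^{\rm r}$, $r^{\rm c}$ define a
bracket on $\Mat_m$ by
\begin{equation}\label{sklyanin}
\sum\{x_{ij},x_{i'j'}\}\,e_{ij}\otimes e_{i'j'}
=(X\otimes X)\,r^{\rm c}-r^{\rm r}\,(X\otimes X).
\end{equation}
For $r^{\rm r}=r^{\rm c}$ this is a Poisson--Lie bracket on $GL_m$.

\begin{theorem}\label{BD}
For every pair of oriented triples there is a regular complete generalized cluster structure on
$\Mat_m$, and on $GL_m$, that is compatible with \eqref{sklyanin} for all choices of
$s^{\rm r}$ and $s^{\rm c}$.
\end{theorem}

\begin{proof}
Take $P=[1,m]^2$ with its unit squares as cells. For $i\in\Gamma_1^{\rm r}$ and
$j\in\Gamma_1^{\rm c}$ add the \emph{row cell} and the \emph{column cell}
\[
\begin{bmatrix}(\gamma^{\rm r}(i),m)&(i,1)\\(\gamma^{\rm r}(i)+1,m)&(i+1,1)\end{bmatrix},\qquad
\begin{bmatrix}(m,j)&(m,j+1)\\(1,\gamma^{\rm c}(j))&(1,\gamma^{\rm c}(j)+1)\end{bmatrix}.
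\]
Since the triples are oriented, these cells extend $\rr$ and $\bb$ to well-defined injective
partial maps. The linear map $[(a,b)]\mapsto\epsilon_a$ takes the vectors of row cells to
$\alpha_{\gamma^{\rm r}(i)}-\alpha_i$ and kills all other cell vectors. These images are
independent, because $\gamma^{\rm r}$ has no cycles. The same holds for columns, and the
vectors of unit squares are independent. So we have a grid.

Put
\[
\omega\bigl((i,j),(i',j')\bigr)=\omega_0\bigl((i,j),(i',j')\bigr)
+2s^{\rm c}(\epsilon_j,\epsilon_{j'})-2s^{\rm r}(\epsilon_i,\epsilon_{i'}).
\]
On the vector of a unit square only $\omega_0$ contributes. For the vector $\delta$ of the
$i$th row cell, the definition of $\omega_0$ gives
\[
\omega_0\bigl(\delta,[(a,b)]\bigr)=-2\bigl\langle\delta,[(a,b)]\bigr\rangle
-(\alpha_i+\alpha_{\gamma^{\rm r}(i)},\epsilon_a).
\]
By \eqref{cartan}, the contribution of $s^{\rm r}$ cancels the last term, and $s^{\rm c}$
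contributes nothing. Column cells are symmetric. Hence $\omega$ is admissible.

We claim that \eqref{bracket} is twice \eqref{sklyanin}. The symmetric part of \eqref{rmat}
commutes with $X\otimes X$, so twice \eqref{sklyanin} is obtained by replacing each $r$ with
$r-r^{21}$. The first three terms of \eqref{rmat} then give the $\omega$-term of
\eqref{bracket} and the rectangles made of unit squares. A rectangle that contains a row cell
is crossed from top to bottom by a strip of row cells. One that contains a column cell is
crossed from left to right by a strip of column cells. So no rectangle contains both. The
rectangles crossed by $l\ge1$ strips of row cells have corners
$\left[\begin{smallmatrix}(a',j)&(a,j')\\(b',j)&(b,j')\end{smallmatrix}\right]$, with
$a,b,a',b'$ as in \eqref{rmat} and $j,j'$ arbitrary. Each adds $2x_{aj'}x_{b'j}$ to
$\{x_{a'j},x_{bj'}\}$ and subtracts it from $\{x_{bj'},x_{a'j}\}$. This is exactly the
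contribution of
$-2(e_{ba}\otimes e_{a'b'}-e_{a'b'}\otimes e_{ba})(X\otimes X)$. In the same way, the rectangles
with corners $\left[\begin{smallmatrix}(i,a)&(i,b)\\(i',a')&(i',b')\end{smallmatrix}\right]$
account for the last sum in $r^{\rm c}$.

Theorem~\ref{main} now gives the claim for $\Mat_m$. The main diagonal of $[1,m]^2$ is an open
diagonal with matrix $X$, so $\det X$ is frozen. Inverting it gives the claim for $GL_m$.
\end{proof}

\begin{remark}
(i) If the grid has no closed diagonals, the structure is an ordinary one; this is the
aperiodic case of \cite{GSVple}. Otherwise each cylinder contributes one relation \eqref{long}.
Closed diagonals occur, for instance, when $\gamma^{\rm r}$ is any nonempty oriented triple and
$\gamma^{\rm c}(m-i)=m-\gamma^{\rm r}(i)$. The $GL_6$ example of \cite{GSVst} and the pair
studied in \cite{GSVcg} are both of this form.

(ii) We do not claim that different choices of upper breaks give mutation equivalent seeds, or
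that the cluster variables generate $R$.
\end{remark}

\section{Properties of the initial cluster}\label{props}

\subsection{Parametrization by paths}
A \emph{diagram at $p$} is a Young diagram $\lambda$, possibly empty, with a chart on its
vertices that takes the upper left vertex to $p$. A square whose addition leaves a Young shape
can be added to a diagram exactly when its upper left vertex is mapped into $C$. Strips are
finite, so there is a largest diagram $Y_p$ at $p$. Let $\delta_\lambda$ be the sum of the cell
vectors of $\lambda$. Take variables $t_p$, $p\in P$, and substitute
\begin{equation}\label{param}
x_p=\sum_{\lambda\subseteq Y_p}t^{[p]-\delta_\lambda}.
\end{equation}
For a weight that is positive on all cell vectors, the leading term of $x_p$ is $t_p$. Hence
\eqref{param} embeds $R$ into $\C[t^{\pm1}]$.

Place the upper left vertex of $\lambda$ at $(i,j)$. The \emph{border} of $\lambda$ is the
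infinite path that comes from the right along row $i$, follows the lower right boundary of
$\lambda$ by steps left and down, and leaves along column $j$. By telescoping,
$[p]-\delta_\lambda$ is the sum of the nodes at which the border turns down, minus the sum of
those at which it turns left.

For a cylinder, write $t_{ij}=t_{\pi(i,j)}$ and $T_d=\prod_{s=1}^nt_{s,s+d}$. Let $W_d$ be the
upper bidiagonal matrix with unit diagonal and $(W_d)_{s,s+1}=t_{s,s+d}/t_{s+1,s+d}$. Put
\[
B=W_k\cdots W_1\operatorname{diag}(t_{ss}).
\]
This is a periodic band matrix on the diagonals $0,\dots,k$, with $B_{ss}=t_{ss}$ and
$B_{s,s+k}=t_{s,s+k}$.

\begin{lemma}\label{factor}
{\rm(i)} If $p$ is open, then $\tau_p=t_p$.

{\rm(ii)} For each cylinder, the determinants of the matrices \eqref{Phi} do not change when
$L$ is replaced by $B$, and $\det L(z)=\det B(z)$. Consequently,
\begin{equation}\label{cT}
\sum_{d=0}^kc_dz^d=T_0\prod_{d=1}^k\bigl(1+zT_d/T_{d-1}\bigr).
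\end{equation}
\end{lemma}

\begin{proof}
We treat the matrix $L$ of an open diagonal together with that of a cylinder by putting $k=0$.
Call a down step from $(s,l)$ \emph{legal} if $\rr^a\pi(s,s+k)\in C$ for $0\le a<l-s-k$. Call a
left step into $(l,s)$ legal if $\bb^a\pi(s,s)\in C$ for $0\le a<l-s$. Extend $\pi$ to the
strips of cells that occur in these conditions.

By \eqref{grow}, the path from row $i$ to column $j$ with a single turn is legal exactly when
$(i,j)\in S$. Suppose that a Young shape is enlarged by a square with upper left vertex $v$.
By the definition, the new border is legal exactly when the old one is legal and
$\pi(v)\in C$. Hence the legal paths from row $i$ to column $j$ are the borders of the diagrams
at $\pi(i,j)$, and there are none if $(i,j)\notin S$.

Such a path meets diagonal $0$ at one point $(s,s)$. Its monomial is the product of $t_{ss}$,
of the ratios $t_u/t_v$ over the down steps $u\to v$ before this point, and of the ratios
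$t_v/t_u$ over the left steps $u\to v$ after it. Cutting the paths at diagonals $k$ and $0$, we
get
\[
L=UBV,
\]
where $B=\operatorname{diag}(t_{ss})$ if $k=0$. The matrix $U$ is upper unitriangular and block
diagonal, with blocks ending at the upper breaks. The matrix $V$ is lower unitriangular and
block diagonal, with blocks ending at the lower breaks. For an open diagonal the last node is
not in $C$, so $U$, $B$, $V$ have the same size as $L$, and (i) follows.

For a cylinder, $\det U(z)=\det V(z)=1$ and $\det W_d(z)=1+(-1)^{n-1}zT_d/T_{d-1}$, which gives
\eqref{cT}. In \eqref{Phi}, the last column $dn+e$ is a lower break, so $V$ only adds columns of
this submatrix to one another. The matrix $U$ adds lower rows to higher ones. It never adds a
row from $n\Z$, since such a row begins a block, and the rows below $dn+e$ vanish in the columns
in question. This proves (ii).
\end{proof}

\subsection{The Laurent property}

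\begin{proof}[Proof of Lemma~\ref{laurent}]
By Lemma~\ref{factor}(i), $t_q$ is a unit of $\LL$ for open $q$. We first show that $x_p$ is a
polynomial in these units and in the entries of the matrices $B$.

The borders in \eqref{param} run from the upper right vertex of $Y_p$ to its lower left vertex.
Neither is mapped into $C$, so both are open. The monomial of a border is the variable at the
last vertex times the ratios $t_u/t_v$ over its down steps. The vertices of $Y_p$ on a line
$j-i=\mathrm{const}$ are joined by cells, so they are all open or all closed. Group the borders
according to their points on the open lines. Between two successive such points $u$ and $v$, a
border either makes one step or crosses a cylinder from its diagonal $k$ to its diagonal $0$.
In the second case every path from $u$ to $v$ occurs, since closed nodes lie in $C$. The sum
over these paths is an entry of $W_k\cdots W_1$, that is, an entry of $B$ divided by $t_v$. The
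sum over a group is a product of such factors, as required.

It remains to prove that the entries of each $B$ lie in $\LL$. Its entries on diagonals $0$ and
$k$ are units, so after dividing rows by units we may assume $B_{ss}=1$. Let $M$ be obtained
from $B$ by deleting the rows in $n\Z$; the other rows keep their labels. Let $\psi_l$ be the
minor of $M$ in the last $l$ rows with negative labels and in the columns $[1-l,0]$, and let
$\psi_l=1$ for $l\le0$. Put $l_0=(k-1)(n-1)$. For $1\le l\le l_0$, Lemma~\ref{factor}(ii) shows
that $\psi_l$ is one of the $\det\Phi_{ij}$ up to a unit. For $l_0<l\le k(n-1)$, it is
$\psi_{l_0}$ times entries of diagonal $k$. So $\psi_l$ is a unit of $\LL$ for $l\le k(n-1)$.

Let $G$ be the upper unitriangular matrix formed by the columns of $M$ outside $n\Z$, and put
$\widetilde M=G^{-1}M$. Then $\widetilde M$ has the same minors $\psi_l$, and its columns outside
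$n\Z$ form the identity matrix. Write its column $0$, read upwards from row $-1$, as
$s_1,s_2,\dots$; the other columns in $n\Z$ are shifts of this one. In $\psi_l$ the entry $s_l$
occurs once, in the upper right corner. Expanding its cofactor along the rows
$-1,\dots,1-n$, we get
\[
\psi_l=\pm s_l\psi_{l-n}+(\text{a polynomial in }s_1,\dots,s_{l-1}).
\]
So $s_l\in\LL$ for $l\le k(n-1)$. In other words, the entries of $\widetilde M$ in rows
$i>-kn$ and columns $j\le0$ lie in $\LL$.

Let $-kn<i<-(k-1)n$. Row $i$ of $M$ is supported in the columns $j\le0$. There it equals row $i$
of $\widetilde M$ plus a combination of the $-i-k$ rows of $\widetilde M$ between $i$ and $0$. It
vanishes in the columns $[i+k+1,0]$. This is a linear system for the coefficients of the
combination, with determinant $\psi_{-i-k}$. Hence this row, and by periodicity all of $M$, has
entries in $\LL$.

Finally, $c_1,\dots,c_{k-1}$ are affine functions of $B_{01},\dots,B_{0,k-1}$, with coefficients
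polynomial in $B_{0k}$ and the entries of $M$. The determinant $\Delta$ of the linear part is a
polynomial in the entries of $M$. Suppose that $\Delta=0$ for some complex values of these
entries. Then there is a row $\xi\ne0$, supported in $[1,k-1]$, such that replacing row $0$ of
$B$ by $\xi$, periodically, makes $\det B(z)$ vanish identically. Since $G(z)$ is invertible over
$\C[[z]]$, this means that $\xi=uM$ for a row $u$ whose support is bounded below. The first
nonzero entries of $u$ and $\xi$ have the same index. As $\xi$ vanishes in the columns
$[k,(k-1)n]$, the restriction of $u$ to $[1,(k-1)n]\setminus n\Z$ is a nonzero left null vector
of the matrix of $\psi_{l_0}$. Thus $\Delta=0$ implies $\psi_{l_0}=0$. By the Nullstellensatz,
$\Delta$ divides a power of $\psi_{l_0}$, so it is a unit of $\LL$, and row $0$ of $B$ lies in
$\LL$ as well.

The $|P|$ functions $f_p$ therefore generate the field of fractions of $R$, and so they are
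algebraically independent.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Lemma~\ref{irred}]
By Lemma~\ref{laurent}, a divisor of $f_p$ in $R$ is a unit of $\LL$. So up to a constant it is
a Laurent monomial $\prod f_q^{a_q}$ in the uncut variables. It suffices to show that such a
monomial lies in $R$ only if all $a_q\ge0$.

Fix an uncut $q$. Since the cell vectors are independent, we can choose a weight $w$ on $\Z^P$
with $w(\delta_c)=0$ for the cells of the block of $q$, if $q$ is ordinary, and $w(\delta_c)=1$
for all other cells. Consider a nonzero term of $\det A_p$, given by a permutation $\sigma$. Two
of its entries that form an inversion span a rectangle inside the staircase. Replacing them by
the other two corners gives another nonzero term, and raises the weight by the sum of
$w(\delta_c)$ over the rectangle. So the diagonal term has the largest weight.

If $\sigma$ does not preserve $[1,a]$, then one of these rectangles contains the cell that ends
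at the $(a+1)$st node of the main diagonal. This cell has weight $1$ unless that node is $q$.
The nodes on the main diagonal are distinct, and all but the first are ordinary. Hence the
leading form of $f_p$ is the product of the diagonal entries, with one exception. If $q$ occurs
on the diagonal after the first place, then $x_q$ and the preceding entry are replaced by their
$2\times2$ minor, which is not divisible by $x_q$.

Thus $x_q$ divides the leading form of $f_p$ only for $p=q$, and then exactly once. The leading
form of $\prod f_p^{a_p}$ therefore has order $a_q$ along $x_q=0$. If the monomial is a
polynomial, this forces $a_q\ge0$.
\end{proof}

\subsection{Ordinary exchange relations}

\begin{proof}[Proof of Lemma~\ref{ordinary}]
By Lemma~\ref{irred}, it suffices to show that $y_p=-1$ at the points where $f_p=0$ and all
other uncut variables are nonzero. Write
\[
A_{p^-}=\begin{bmatrix}*&\xi\\ \eta&A_p\end{bmatrix}.
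\]
Since $f_{p^+}\ne0$, the adjugate of $A_p$ is $f_{p^+}vu$, where the row $u$ and the column $v$
span the kernels of $A_p$ and have first entry $1$. Hence
$f_{p^-}=-f_{p^+}(\xi v)(u\eta)$; in particular, $\xi v$ and $u\eta$ are nonzero. So it is
enough to prove that
\[
f_w=(u\eta)f_{w^+}\ \text{ for }w=p^\leftarrow,\qquad
f_w=(\xi v)f_{w^+}\ \text{ for }w=p^\uparrow.
\]
(At most one of $f_w$, $f_{w^+}$ vanishes, so then neither does.)

Let $w=p^\leftarrow$. Extend $u$ by zeros and restrict it to the rows of $A_w$. The equality
follows if the product of this row with $A_w$ is $(u\eta,0,\dots,0)$. That is so in either of
two situations:

(a) $A_w$ is an upper left corner of $[\,\eta\ A_p\,]$, with zeros below it;

(b) the rows of $A_p$ are among those of $A_w$, and in these rows the first column of $A_w$ is
$\eta$ and every other column is zero or a column of $A_p$.

If $p$ and $w$ are both open, then by \eqref{grow} the two matrices agree where they overlap. We
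are in (a) if $A_w$ is not larger than $A_p$, and in (b) otherwise. The zeros come from the
missing cell at the end of the shorter diagonal.

Otherwise $p=\pi(i,i+d)$ and $w=\pi(i,i+d-1)$ for some cylinder, with $0<i<n$ and $1\le d\le k$,
and all the matrices are submatrices of $L$. For $1<d<k$ we are in (a), since $(d-1)n+e$ is a
lower break. For $d=1$ we are in (a) if $[i,n-1]$ contains a lower break; if it does not, then
$A_w=L_{[i,n+e]}^{[i,n+e]}$ and we are in (b). For $d=k$ the last row of $A_p$ is an upper break
in $[i,n-1]$. We are then in (b), unless the two matrices have the same rows, which is (a).

For $w=p^\uparrow$ we use $v$ and the transposed situations (a$'$) and (b$'$). If $p$ and $w$ are
open and the block is a single cell, the argument is symmetric to the one above. Otherwise $p$
and $w$ lie in one column of the matrix $L$ of a cylinder. If $w$ is on an inner diagonal, we are
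in (b$'$), since the last column of $A_p$ is a lower break and does not exceed the last column of
$A_w$. If $w$ is on diagonal $k$, then the last row of $A_w$ is an upper break. We are then in
(a$'$), unless $A_w$ has the same rows as $A_{p^-}$, which is (b$'$).
\end{proof}

\subsection{Poisson brackets}

\begin{proof}[Proof of Lemma~\ref{poisson}]
Give $\C[t^{\pm1}]$ the Poisson bracket $\{t^a,t^b\}=\omega(a,b)t^{a+b}$. We first show that the
functions \eqref{param} satisfy \eqref{bracket}; this also proves the Jacobi identity for
\eqref{bracket}. For $\lambda\subseteq Y_p$ and $\mu\subseteq Y_q$, admissibility gives
\begin{equation}\label{local}
\omega([p]-\delta_\lambda,[q]-\delta_\mu)-\omega([p],[q])
=2\langle\delta_\lambda,[q]-\delta_\mu\rangle-2\langle\delta_\mu,[p]\rangle.
\end{equation}
The right hand side is a sum over pairs formed by a vertex of $\lambda$ and a vertex of $\mu$
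that are mapped to the same node. Each such pair determines a \emph{match}: a placement of $Y_p$
and $Y_q$ in the plane, up to a common translation, in which their charts agree at a common
vertex. The intersection is connected, so the charts agree on all of it. The part of
\eqref{local} that belongs to a match is the same expression computed in the plane, with
$\omega_0$ in place of $\omega$.

Fix a match, with $p$ at $(i,j)$ and $q$ at $(i',j')$. Suppose that the two borders occupy
segments $[a,a']$ and $[b,b']$ of some row. The contribution of this row to the value of
$\omega_0$ on their exponents is
\[
\sgn(b-a)-\sgn(b'-a)-\sgn(b-a')+\sgn(b'-a'),
\]
with $\sgn(\infty-\infty)=0$; columns are similar. Adding up, we get one term $\pm1$ for each
merging and for each parting of the two paths. The sign is $+$ if the first path lies to the
upper left of the second just before the merging, or just after the parting. An isolated common
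vertex counts as both a merging and a parting.

Exchanging the two paths between a parting and the next merging moves some squares from one
diagram to the other. Since the charts agree, this gives diagrams at $p$ and $q$ again, with the
same product of monomials, and it reverses the two signs. So in the sum over $\lambda$ and $\mu$
only the signs at the two infinite ends survive, and the match contributes
\[
\bigl(\sgn(i'-i)+\sgn(j'-j)\bigr)Z-\omega_0\bigl((i,j),(i',j')\bigr)x_px_q,
\]
where $Z$ is the sum over the pairs of borders that meet. If $i=i'$ or $j=j'$, all pairs meet
and the contribution is zero. It is also zero if the two signs are opposite. A match with $i<i'$
and $j<j'$ is the same as a rectangle in the definition of $\Pi_{pq}$. Exchanging the tails at
the first common point identifies the meeting pairs with all pairs of borders of diagrams at the
other two corners of this rectangle, and preserves the product of monomials. So $Z$ is the
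corresponding term of $\Pi_{pq}$. The case $i>i'$, $j>j'$ is symmetric, and \eqref{bracket}
follows.

We turn to log-canonicity. By Lemma~\ref{factor}, $f_p=t^{\chi_p}F_p$, where $F_p=1$ if $p$ is
open. If $p$ is cut, then by \eqref{cT} $F_p$ is a polynomial in the monomials
$T_{d-1}T_{d+1}/T_d^2$, which are Casimirs. If $p$ is closed and uncut, then $F_p$ is a
polynomial in the $t^{-\delta_c}$, where $c$ runs over the closed nodes of its cylinder. By
admissibility, such a $t^{\delta_c}$ commutes with $t^{\chi_q}$ for cut $q$, and with every $t_q$
for which $q$ is not a closed node of that cylinder. So we only have to consider two closed
uncut nodes $p$, $q$ of one cylinder.

For these, $\{\log f_p,\log f_q\}-\omega(\chi_p,\chi_q)$ is a rational function of the
$t^{\delta_c}$. It is determined by $F_p$, $F_q$ and the numbers
$\langle\delta_c,\delta_{c'}\rangle$, $\langle\delta_c,\chi_p\rangle$,
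$\langle\delta_c,\chi_q\rangle$. All of these are the same as for the grid of the band
$0\le j-i\le k$. Hence we may assume that $L$ is a generic band matrix and that the bracket is
\eqref{loop}. This bracket is the sum, over all shifts of the second argument, of the standard
matrix bracket
\[
\{f,g\}_0=\sum_{i,i'}\sgn(i'-i)\,f^{i\to i'}g^{i'\to i}
+\sum_{j,j'}\sgn(j'-j)\,f_{j\to j'}\,g_{j'\to j}.
\]
Here $f^{i\to i'}=\sum_j\ell_{i'j}\,\partial f/\partial\ell_{ij}$, the functions $f_{j\to j'}$ are
defined in the same way for columns, and derivatives are taken before periodicity and the band
shape are imposed. If the signs are omitted, the two sums are equal.

Let $f$ and $g$ be shifts of determinants of \eqref{Phi}, with row sets $I$, $I'$ and column sets
$J$, $J'$. We may assume that $\max J\le\max J'$. If $i\in I\setminus I'$ and
$i'\in I'\setminus I$, then $i'>\max J$, so $f^{i\to i'}=0$. Thus all row terms with $i\ne i'$
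vanish. A nonzero column term with $j\ne j'$ has $j\in J\setminus J'$ and $j'\in J'\setminus J$,
so $j<j'$. The equality of the unsigned sums now gives
\[
\{f,g\}_0=\bigl(|I\cap I'|-|J\cap J'|\bigr)fg.
\]
Summing over the shifts, we see that $f_p$ and $f_q$ are log-canonical.
\end{proof}

\end{document}
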